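\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{deft}{Definition}[section]
\newtheorem{rek}{Remark}[section]
\newtheorem{exam}{Example}[section]
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\gr}{gr}
\newcommand{\QQ}{\mathcal Q}
\title{Key Polynomials in Arbitrary Rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction.}

Let $(K,\nu)$ be a valued field. MacLane \cite{M} used key polynomials to describe the extensions $\mu$ of $\nu$ to $K[x]$ when $\nu$ is discrete of rank one. Vaqui\'e \cite{V} generalized the theory, in an axiomatic form, to every $\nu$. Herrera, Olalla and Spivakovsky (\cite{HOS}, revised in \cite{HMOS}) assume that $\nu$ has rank one, and in return obtain formulae. We call their polynomials \textbf{HOS key polynomials}. The main formula, motivated by local uniformization, says that a limit key polynomial can be chosen \textbf{weakly affine} in an earlier key polynomial $Q$, that is, of the form
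\begin{equation}\label{wa}
Q^{p^e}+\sum_{k=0}^{e-1}c_kQ^{p^k}+c,\qquad \deg c_k,\ \deg c<\deg Q,
\end{equation}
where $p$ is the characteristic exponent of the residue field.

Mahboub \cite{Mah} compared the two theories in rank one. His main theorem \cite[Theorem 4.2]{Mah} turns an admitted family in the sense of Vaqui\'e into a set of HOS key polynomials, which is complete if the family converges to $\mu$.

The later comparison theorems of \cite{DMS} and \cite{AFFGNR} hold in every rank, but they concern abstract key polynomials, which are not given by formulae. De Moraes and Novacoski \cite{MN} gave another proof of (\ref{wa}) in rank one. The closest earlier work is that of Nart and Novacoski \cite{NN}. They extend the rank one description of limit key polynomials to vertically bounded families in arbitrary rank, and obtain partial results for vertically unbounded families. Higher rank is also treated in Chapter 3 of Mahboub's thesis \cite{MahT}, which I know only through the account in \cite{HMOS}. The limit step (C) below may overlap with it.

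In this paper we determine what becomes of the comparison theorem when the hypothesis on the rank is removed. Let $\Gamma$ be the divisible hull of the value group of $\nu$. For a convex subgroup $H$ of $\Gamma$, let $k_H$ be the residue field of the coarsening of $\nu$ modulo $H$, with the valuation induced by $\nu$, and let $\widehat{k_H}$ be its completion. Call $\mu$ \textbf{bounded} if each of its values is smaller than some element of $\Gamma$. We prove the following in \S\ref{main}.

\begin{enumerate}
\item Over every valued field, an admitted family converging to $\mu$ can be turned into a complete set of key polynomials given by formulae, by inserting at most one polynomial in each degree. Only one new type of limit step is needed. Over a Henselian field, it suffices to allow the term $c$ in (\ref{wa}) to be a polynomial in $\phi^{p^e}$, with $\phi$ an earlier key polynomial (Theorem \ref{general}).
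\item We give a necessary and sufficient condition for a given $\mu$ to have a complete set of HOS key polynomials (Theorem \ref{criterion}).
\item The comparison theorem holds for all bounded $\mu$, with no new type of step, \emph{if and only if, for every convex subgroup $0\ne H\ne\Gamma$, either $k_H$ is separably closed or $\widehat{k_H}/k_H$ is a regular extension}. It holds for all $\mu$ if and only if, in addition, $K$ is separably closed or is algebraically closed in $\widehat K$ (Theorem \ref{fields}).
\end{enumerate}

In rank one the condition in italics is empty, and we recover the comparison of \cite{Mah}. Boundedness replaces the assumption made in \cite[\S3]{Mah} that the values of the key polynomials lie in the smallest non-zero convex subgroup. Remark \ref{conventions} explains how the definition of HOS key polynomials is read in higher rank.

In \S\ref{examples} we give a Henselian field with value group $\mathbb Z^2$ over which no limit key polynomial of a certain family is weakly affine in any member of that family. We also show that every monic additive polynomial of degree greater than one occurs in (\ref{wa}).

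Our method separates families of key polynomials into two kinds. For the first kind the result is in substance that of \cite{NN}. We give a short proof of the form we need, following Kaplansky's argument for linear polynomials \cite{Kap}. For the second kind, the family becomes a convergent net of polynomials over the residue field of a coarsening. In degree one this is the idea behind Ribenboim's distinguished pseudo-convergent sequences (see \cite{Ku}).

\medskip
\noindent\textbf{Notation.} The valuation $\nu$ is non-trivial. Valuations of $K[x]$ have trivial support, and $\mu$ extends $\nu$ with values in an ordered group containing $\Gamma$. We write $\rho^H$ for a valuation $\rho$ taken modulo the convex hull of $H$. An extension $L/k$ is regular if $L\otimes_kE$ is a field for every finite extension $E/k$.

\section{Vaqui\'e key polynomials: definitions and known results.}

Let $\rho$ be a valuation of $K[x]$ extending $\nu$. We write $\gr_\rho$ for its graded algebra and $\init_\rho f$ for the initial form of $f$. If $\rho\le\rho'$ pointwise, there is a natural map $\gr_\rho\to\gr_{\rho'}$, which kills $\init_\rho f$ exactly when $\rho(f)<\rho'(f)$. For $\phi$ monic and non-constant, the $\phi$-\textbf{expansion} of $f$ is $f=\sum f_j\phi^j$ with $\deg f_j<\deg\phi$.

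\begin{deft}
A monic non-constant $\phi$ is $\rho$-\textbf{minimal} if $\init_\rho\phi$ divides the initial form of no non-zero polynomial of smaller degree. It is a \textbf{Vaqui\'e key polynomial} for $\rho$ if, moreover, $\init_\rho\phi$ is prime.
\end{deft}

\begin{prop}\label{known}
{\rm(\cite[Propositions 2.3, 3.5, 3.7]{N1}, \cite[Th\'eor\`eme 1.15]{V}, \cite[\S\S1--2]{N2}, \cite[\S1.1]{NN})}
\begin{enumerate}
\item[(a)] $\phi$ is $\rho$-minimal if and only if $\rho(\sum f_j\phi^j)=\min\rho(f_j\phi^j)$ for all $\phi$-expansions.
\item[(b)] Let $\phi$ be a Vaqui\'e key polynomial of minimal degree for $\rho$. The homogeneous units of $\gr_\rho$ are the initial forms of the non-zero polynomials of degree $<\deg\phi$, and their values lie in $\Gamma$. They span a subalgebra $\gr^0_\rho$, and $\gr_\rho$ is the polynomial ring $\gr_\rho^0[\init_\rho\phi]$. A monic $f$ is $\rho$-minimal if and only if $\deg f=\alpha\deg\phi$ and $\rho(f)=\alpha\rho(\phi)$ for some integer $\alpha\ge1$.
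\item[(c)] If $\phi$ is a Vaqui\'e key polynomial for $\rho$ and $\gamma>\rho(\phi)$, then $\sum f_j\phi^j\mapsto\min(\rho(f_j)+j\gamma)$ is a valuation $[\rho;\phi,\gamma]>\rho$, for which $\phi$ is a Vaqui\'e key polynomial of minimal degree.
\item[(d)] Let $\rho<\rho'$, and let $\phi$ be monic of least degree with $\rho(\phi)<\rho'(\phi)$. Then $\phi$ is a Vaqui\'e key polynomial for $\rho$, and $\init_\rho\phi$ generates the kernel of $\gr_\rho\to\gr_{\rho'}$. The non-zero homogeneous elements of the image are units.
\end{enumerate}
\end{prop}

For monic non-constant $Q$, put $\gamma_Q=\mu(Q)$ and define the \textbf{truncation} $\mu_Q\le\mu$ on $Q$-expansions by $\mu_Q(\sum f_jQ^j)=\min\mu(f_jQ^j)$. If $\mu_Q(f)<\mu(f)$, this minimum is attained at least twice.

\begin{deft}
$Q$ is an \textbf{abstract key polynomial} for $\mu$ if $\mu_Q$ is a valuation for which $Q$ is a Vaqui\'e key polynomial of minimal degree.
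\end{deft}

For the relation with the definition of \cite{DMS}, see \cite[\S2]{AFFGNR}. The next criterion is well known.

\begin{lem}\label{star}
Let $Q$ be monic of degree $m\ge1$. Suppose that for all non-zero $a,b$ of degree $<m$, the Euclidean division $ab=qQ+r$ satisfies $\mu(qQ)>\mu(ab)$. Then $Q$ is an abstract key polynomial.
\end{lem}
\begin{proof}
We have $r\neq0$ and $\init_\mu r=\init_\mu a\,\init_\mu b$. Hence $Q$ is irreducible, and the initial forms of the polynomials of degree $<m$ span a subalgebra $A$ of $\gr_\mu$. Inverting modulo $Q$, we see that these forms are units of $A$. Multiplying $Q$-expansions, we see that $\mu_Q$ defines a ring filtration whose graded ring is the polynomial ring over $A$ in the class of $Q$. This ring is a domain in which the class of $Q$ is prime, and the lemma follows.
\end{proof}

Let $P$ be an abstract key polynomial and $Q$ a monic polynomial of the same degree with $\gamma_Q\ge\gamma_P$. Then $\mu_P(Q)=\gamma_P$. By Proposition \ref{known}, $Q$ is an abstract key polynomial too, and on $Q$-expansions
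\begin{equation}\label{change}
\mu_P\Big(\sum f_jQ^j\Big)=\min\,(\mu(f_j)+j\gamma_P).
\end{equation}

\begin{deft}
A \textbf{limit family} of degree $m$ is a set $\QQ$ of abstract key polynomials of degree $m$, with distinct values, such that every monic polynomial of degree $m$ has value smaller than some $\gamma_Q$, $Q\in\QQ$. We order $\QQ$ by value. A polynomial $f$ is \textbf{unstable} if $\mu_Q(f)<\mu(f)$ for all $Q\in\QQ$, and \textbf{stable} otherwise. A \textbf{limit key polynomial} is a monic unstable polynomial of least degree.
\end{deft}

By (\ref{change}), two limit families of the same degree have the same unstable polynomials, and these have degree $>m$. For $Q<S$ in $\QQ$ we have $\gamma_Q=\mu(Q-S)\in\Gamma$. A limit key polynomial $F$ is an abstract key polynomial, and $\mu_Q<\mu_F$ for all $Q\in\QQ$ (\cite[\S1.4]{V}, \cite[Proposition 3.5]{N2}).

\begin{lem}\label{estimates}
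Let $P<Q\le S$ in $\QQ$ and $f\ne0$.
\begin{enumerate}
\item[(i)] $0\le\mu_Q(f)-\mu_P(f)\le(\deg f)(\gamma_Q-\gamma_P)$. If $f$ is unstable, then $\mu_Q(f)-\mu_P(f)\ge\gamma_Q-\gamma_P$.
\item[(ii)] Suppose $\mu_P(f)=\mu(f)$, as is the case for a product of polynomials of degree $<m$. The remainder $r$ of $f$ modulo $S$ satisfies $\mu_Q(f-r)\ge\mu(f)+\gamma_Q-\gamma_P$. In particular $\mu(r)=\mu(f)$.
\end{enumerate}
\end{lem}
\begin{proof}
Part (i) follows from (\ref{change}), since for unstable $f$ the minimum defining $\mu_Q(f)$ is attained at some $j\ge1$. For (ii), write $f-r=qS$. Then $\mu_P(qS)\ge\mu_P(f)$ by (\ref{change}), and $\mu_Q(S)-\mu_P(S)=\gamma_Q-\gamma_P$.
\end{proof}

\begin{deft}
Let $\Sigma$ be the initial segment of $\Gamma$ generated by the $\gamma_Q$, $Q\in\QQ$. The \textbf{invariance group} of $\QQ$ is the convex subgroup $H=\{h\in\Gamma\mid h+\Sigma=\Sigma\}$. The family is of the \textbf{first kind} if the classes $\gamma_Q+H$ have no maximum in $\Gamma/H$. Otherwise it is of the \textbf{second kind}; then $H\ne0$, and the $\gamma_Q$ are cofinal in a coset of $H$.
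\end{deft}

Every $\mu$ is the limit of an admitted family \cite{V}. The definition is recalled in \cite[\S2]{Mah}, and we need only the following properties. The valuations of an admitted family converging to $\mu$ are the truncations of $\mu$ at its key polynomials, which are abstract key polynomials. Grouped by degree, these form finitely or countably many \textbf{blocks} $I_1,I_2,\dots$, of degrees $1=m_1<m_2<\cdots$, such that:
\begin{enumerate}
\item[(A1)] each block is a limit family, or is a single polynomial whose value is maximal among the monic polynomials of its degree;
\item[(A2)] for $s>1$, $m_s$ is the least degree of an $f$ with $\mu_Q(f)<\mu(f)$ for all $Q$ in the preceding blocks;
\item[(A3)] for every $f$ there is a $Q$ in some block with $\mu_Q(f)=\mu(f)$.
\end{enumerate}

\section{HOS key polynomials in arbitrary rank: definitions and first properties.}

\begin{deft}
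A \textbf{key sequence} is a well ordered family $(Q_i)_{i\in J}$ with the following properties, where $\mu_i=\mu_{Q_i}$ and $\beta_i=\mu(Q_i)$. The first term is monic and linear. Every later $Q_i$ is monic, of least degree among the polynomials $f$ with $\mu_j(f)<\mu(f)$ for all $j<i$. The sequence is \textbf{complete} if every $f$ satisfies $\mu_i(f)=\mu(f)$ for some $i$.
\end{deft}

By induction, using the results of \S2, the $Q_i$ are abstract key polynomials, the $\mu_i$ increase strictly, and the degrees do not decrease. We again group the terms into blocks of degrees $1=m_1<m_2<\cdots$. Values increase strictly within a block. The first index of a block, other than the first block, is called a \textbf{jump}. If a jump $i$ is a limit ordinal, the preceding block is a limit family and $Q_i$ is a limit key polynomial for it.

\begin{lem}\label{unavoidable}
Let $\QQ$ be a limit family of degree $m$ which has a limit key polynomial. In every complete key sequence, the terms of degree $m$ form a limit family, and they are followed by a limit key polynomial for $\QQ$.
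\end{lem}
\begin{proof}
Take $Q<S$ in $\QQ$. If $\deg Q_j<m$, applying $\mu_Q$ to $Q_j$-expansions gives $\mu_j\le\mu_Q$, so $\mu_j(S)<\mu(S)$. By completeness some term has degree $\ge m$, and by minimality the first such term has degree $m$. If some member of $\QQ$ had larger value than all the terms of degree $m$, the same argument would give a further term of degree $m$. So these terms form a limit family. It has unstable polynomials, so by completeness there is a next term.
\end{proof}

Let $\deg Q_l=m_s$. An $l$-\textbf{standard monomial} is a product $cQ_{j_1}^{n_1}\cdots Q_{j_{s-1}}^{n_{s-1}}$ with $c\in K^*$ and $n_1m_1+\dots+n_rm_r<m_{r+1}$ for all $r<s$. Here $Q_{j_r}$ lies in the $r$-th block, and is its last term if there is one.

\begin{lem}\label{monomials}
Every non-zero $f$ with $\deg f<\deg Q_l$ is a sum of $l$-standard monomials of degree $\le\deg f$ and value $\ge\mu(f)$.
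\end{lem}
\begin{proof}
This is clear for $s=1$. Otherwise $\mu_j(f)=\mu(f)$ for some $j$ in block $s-1$, which we may take to be its last index if there is one. Apply induction to the coefficients of the $Q_j$-expansion of $f$.
\end{proof}

\begin{deft}
Let $H$ be a convex subgroup of $\Gamma$. An $H$-\textbf{successor} of $Q_l$ is a polynomial
\[
Q_l^\alpha+\sum_{j<\alpha}b_jQ_l^j
\]
with two properties. Each $b_j$ is a sum of $l$-standard monomials of $\mu^H$-value $(\alpha-j)\mu^H(Q_l)$. Taking $\mu^H$-initial forms of the terms gives the minimal relation of $\init_{\mu^H}Q_l$ over the algebra spanned by the initial forms of the polynomials of degree $<\deg Q_l$.
\end{deft}

For $H=0$ this is the formula of \cite{HOS} for a non-limit key polynomial.

\begin{lem}\label{successor}
Let $w=(\mu_l)^H$. Suppose that $w\ne\mu^H$ and that $Q_l$ is a Vaqui\'e key polynomial of minimal degree for $w$. Then one of the monic polynomials $f$ of least degree with $w(f)<\mu^H(f)$ is an $H$-successor of $Q_l$.
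\end{lem}
\begin{proof}
Take such an $f$. By Proposition \ref{known}(b),(d), $f=Q_l^\alpha+\sum_{j<\alpha}f_jQ_l^j$ with $w(f_j)\ge(\alpha-j)w(Q_l)$. Write each $f_j$ as in Lemma \ref{monomials} and keep only the monomials of $w$-value $(\alpha-j)w(Q_l)$. This changes neither $\deg f$ nor $\init_wf$. A homogeneous relation of degree $<\alpha$ would lift to a polynomial $g$ with $\deg g<\deg f$ and $w(g)<\mu^H(g)$, which is impossible.
\end{proof}

Here and below, Proposition \ref{known} is also applied over $(K,\nu^H)$. When $H=\Gamma$ we use it only for the trivial valuation $w$, for which $\gr_w=K[x]$ and the assertions needed are obvious.

\begin{deft}\label{HOSdef}
A key sequence is an \textbf{HOS set} if at each jump $i$ one of the following holds.
\begin{enumerate}
\item[(S)] $i$ has a predecessor, and $Q_i$ is a $0$-successor of $Q_{i-1}$.
\item[(L)] $i$ is a limit ordinal, and $Q_i$ has the form (\ref{wa}) with $Q=Q_{i_0}$ in the preceding block. Moreover, with $d=p^e$ and $H$ the invariance group of that block:
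\begin{enumerate}
\item[(L1)] $\mu_j(Q_i)=d\beta_j$ for $i_0\le j<i$;
\item[(L2)] the slopes $\mu(c_k)/(d-p^k)$, for $c_k\ne0$, exceed all these $\beta_j$ and are congruent to each other modulo $H$.
\end{enumerate}
\end{enumerate}
In an \textbf{extended HOS set} we allow a third possibility.
\begin{enumerate}
\item[(C)] $i$ is a limit ordinal, the preceding block is of the second kind with invariance group $H$, and $Q_i$ is an $H$-successor of some $Q_l$ with $l<i$.
\end{enumerate}
\end{deft}

\begin{rek}\label{conventions}
We compare this definition with the one in rank one.

(1) For $\mu$ of rank one we have $H=0$ in (L), and the common slope is the element $\bar\beta_i$ of \cite[\S3]{Mah}. In higher rank equality of the slopes cannot be required (Example \ref{additive}).

(2) Property (L1) always holds when $\mu$ has rank one \cite[Theorem 1.1]{MN}. Its role in our negative results is described in Remark \ref{roleL1}.

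(3) As in the proof of \cite[Theorem 4.2]{Mah}, steps inside a block need not be homogeneous. The existence statements in Theorems \ref{general} and \ref{fields} remain true if (S) is imposed at every successor index, at the cost of longer blocks. Indeed, if $Q,Q^*$ have the same degree and $\gamma_Q<\gamma_{Q^*}$, adding to $Q$ the monomials of $Q^*-Q$ of value $\gamma_Q$ gives a $0$-successor of larger value. Each block can be built from its first term by iterating this transfinitely. At a limit stage we take any monic polynomial of the same degree and larger value, as long as one exists. The constructions at the jumps below apply to such blocks without change.
\end{rek}

\section{The main results: the comparison in arbitrary rank.}\label{main}

One direction of the comparison is known in every rank (see \cite{DMS}). Given a complete key sequence, keep only the last term of each block that has one, and enlarge the other blocks to exhaustive families. The truncations then form an admitted family converging to $\mu$. We turn to the converse.

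\begin{thm}\label{general}
Let $(K,\nu)$ be any valued field. Let $I_1,I_2,\dots$ be the blocks of an admitted family converging to $\mu$, and choose a well ordered cofinal subset $I'_s$ of each $I_s$. There exist monic polynomials $P_s$ of degree $m_s$ with the following properties.
\begin{enumerate}
\item The sequence whose $s$-th block consists of $P_s$, followed by the members of $I'_s$ of value $>\mu(P_s)$, is a complete extended HOS set.
\item After a block of the first kind, $P_s$ has the form {\rm(L)}. After a block of the second kind, it has the form {\rm(C)}.
\end{enumerate}
If $K$ is Henselian, then after each block of the second kind one can take, instead of {\rm(C)},
\begin{equation}\label{frob}
P_s=Q^d+\sum_{0\le j<\deg Q/\deg\phi}a_j\phi^{dj},\qquad d=p^e,\quad \deg a_j<\deg\phi.
\end{equation}
Here $Q$ is any sufficiently large term of that block, and $\phi$ is a term of the sequence which does not come after $Q$.
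\end{thm}

We prepare the proof by studying the two kinds separately. Let $\QQ$ be a limit family of degree $m$, with invariance group $H$ and a limit key polynomial $F$.

\begin{prop}\label{first}
Suppose that $\QQ$ is of the first kind. For every sufficiently large $S\in\QQ$ there is a limit key polynomial which is weakly affine in $S$ and satisfies {\rm(L1)} and {\rm(L2)}. The class of each of its slopes is the least upper bound of the $\gamma_Q+H$ in $\Gamma/H$.
\end{prop}
\begin{proof}
Call an element of $\Gamma\cup\{\infty\}$ \emph{high} if it exceeds $\mu_S(F)$ for all $S\in\QQ$. By the definition of $H$, if $\delta\in\Gamma$ and $\delta>H$, then
\begin{equation}\label{small}
\text{all large $Q$ satisfy }\ \gamma_S-\gamma_Q<\delta\ \text{ for every }S\in\QQ.
\end{equation}
Given $P\in\QQ$, there is a $P'$ with $\gamma_{P'}-\gamma_P>H$. Taking $\delta=(\gamma_{P'}-\gamma_P)/\deg F$ and using Lemma \ref{estimates}(i), we find that
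\begin{equation}\label{high}
\mu_Q(F)+\gamma_Q-\gamma_P\ \text{ is high for all large }Q.
\end{equation}

\emph{Step 1: Taylor expansion.} Fix $P<Q$ such that $\lambda=\mu_Q(F)+\gamma_Q-\gamma_P$ is high. Let $F=\sum f_jQ^j$ be the $Q$-expansion, and put $F_k=\sum_j\binom jkf_jQ^{j-k}$. For $S>Q$, let $r_k$ be the remainder of $F_k$ modulo $S$. Put $h=Q-S$, so that $\mu(h)=\gamma_Q$. We have
\[
F_lS^l=\sum_{k\ge l}\binom kl\Big(\sum_j\binom jkf_jh^{j-k}\Big)S^k,
\]
and the inner sum has remainder $r_k$. Lemma \ref{estimates}(ii), applied to the products $f_jh^{j-k}$, gives
\begin{equation}\label{taylor}
F_lS^l=\sum_{k\ge l}\binom klr_kS^k+E_l,\qquad \mu_S(E_l)\ge\mu_Q(E_l)\ge\lambda.
\end{equation}

For $k\ge1$ we have $\deg F_k<\deg F$, so $F_k$ is stable. Put $b_k=\mu(F_k)$, possibly $\infty$, and $t_k(S)=b_k+k\gamma_S$. For large $S$, Lemma \ref{estimates}(ii) gives $\mu(r_k)=\mu_S(F_k)=b_k$. Also, for large $S$ the finite $t_k(S)$ are distinct, and their order does not depend on $S$. Let $t_d$ be the smallest. Then $dm\le\deg F$, since $F_d\ne0$. As $\lambda$ is high, $\sum r_kS^k=F-E_0$ is unstable, so its minimum is attained twice:
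\[
\mu_S(F)=\mu(r_0)=t_d(S)\qquad\text{for large }S.
\]

\emph{Step 2: the surviving exponents.} Let $B$ be the set of $k\ge1$ for which $t_k(S)$ is never high. It contains $d$.

Suppose that $1\le l<k$ and $t_l(S)\le t_k(S)<\infty$ for all $S\ge S_0$. Then for large $S$
\[
t_k(S)\ge t_l(S)+\gamma_S-\gamma_{S_0}\ge\mu_S(F)+\gamma_S-\gamma_{S_0},
\]
so $k\notin B$ by (\ref{high}). Taking $l=d$ shows that $d=\max B$.

Suppose that some $k\in B$ is not a power of $p$, and let $l<k$ be the largest power of $p$ dividing $k$. Then $\binom kl$ has value $0$. Since $t_k(S)<\lambda$, formula (\ref{taylor}) gives $t_l(S)=\mu_S(F_lS^l)\le t_k(S)$ for large $S$. By the previous paragraph $k\notin B$, a contradiction. So $B$ consists of powers of $p$.

\emph{Step 3: normalization.} Take $S$ large, and take $u$ of degree $<m$ with $ur_d\equiv1$ modulo $S$. Then $\mu(u)=-b_d$. Let $a_k$ be the remainder of $ur_k$ modulo $S$, and put
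\[
F^*=a_0+\sum_{k\in B}a_kS^k.
\]
This polynomial is monic of degree $dm$ and weakly affine in $S$. The difference $uF-F^*$ is the sum of $uE_0$, the $ur_kS^k$ with $k\notin B\cup\{0\}$, and the $(ur_k-a_k)S^k$ with $k\in B\cup\{0\}$. For each of these terms, the $\mu_S$-value minus $\mu(u)$ is high; for the last ones, use Lemma \ref{estimates}(ii) and (\ref{high}). Hence
\[
\mu_{S'}(F^*)=\mu(u)+\mu_{S'}(F)=d\gamma_{S'}\qquad\text{for all }S'\ge S.
\]
So $F^*$ is unstable. It is therefore a limit key polynomial, and it satisfies (L1).

Its slopes are $\sigma_k=(b_k-b_d)/(d-k)$ for $k\in B\setminus\{d\}$. Since $t_k>t_d$ eventually, $\sigma_k$ exceeds every $\gamma_Q$. Since $t_k(S)$ is not high, for each $S$ there is an $S'$ with $t_k(S)\le t_d(S')$, that is,
\[
(d-k)(\sigma_k-\gamma_S)\le d(\gamma_{S'}-\gamma_S).
\]
By (\ref{small}), $\sigma_k+H$ is the least upper bound of the $\gamma_S+H$.
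\end{proof}

For the second kind we use these standard facts on non-trivially valued fields \cite{EP,W}:
\begin{itemize}
\item a finite extension $E/\kappa$ satisfies $\widehat E=\widehat\kappa E$;
\item a Henselian field is separably closed in its completion;
\item a separably closed field is dense in its algebraic closure;
\item if $K$ is Henselian, so are the $k_H$ and their finite extensions.
\end{itemize}
We write $\|g\|$ for the least value of a coefficient of a polynomial $g$.

\begin{lem}\label{cauchy}
Let $\kappa(\theta)/\kappa$ be a finite extension with a non-trivial valuation $v$. Let $G$ be the minimal polynomial of $\theta$ over $\widehat\kappa$, and let $n=\deg G$.
\begin{enumerate}
\item[(i)] $n$ is the least $j$ such that $v(g(\theta))$ is not bounded above as $g$ runs over the monic polynomials of degree $j$ in $\kappa[y]$.
\item[(ii)] $v(g(\theta))-\|g\|$ is bounded above and below on the non-zero $g\in\kappa[y]$ of degree $<n$.
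\item[(iii)] For monic $g\in\kappa[y]$ of degree $n$, we have $g(\theta)\to0$ if and only if $g\to G$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $n'$ be the least $j$ in (i). Approximating $G$ shows that $n'\le n$. For $\deg g<n'$, the leading coefficient of $g$ has value at least $v(g(\theta))$ minus a constant. Subtracting the leading term and iterating gives the same bound for $\|g\|$. The opposite bound is trivial, so (ii) holds with $n'$ in place of $n$. Therefore a net of monic polynomials of degree $n'$ with $g(\theta)\to0$ is Cauchy. Its limit lies in $\widehat\kappa[y]$ and vanishes at $\theta$. Hence $n'=n$ and the limit is $G$.
\end{proof}

Now suppose that $\QQ$ is of the second kind. Let $\QQ^+$ be the set of its members whose values lie in the last coset of $H$. By Lemma \ref{estimates}(i), the valuation
\[
w=(\mu_Q)^H
\]
is the same for all $Q\in\QQ^+$. If $f$ is unstable, the same lemma gives $\mu(f)-\mu_Q(f)\ge\gamma_S-\gamma_Q$ for all $S>Q$, and these differences are cofinal in $H$. If $f$ is stable, then $w(f)=\mu^H(f)$. Thus
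\begin{equation}\label{unstable}
f\text{ is unstable}\iff w(f)<\mu^H(f).
\end{equation}
In particular $F$ is a Vaqui\'e key polynomial for $w$.

\medskip
\noindent\textbf{Notation.} Choose a Vaqui\'e key polynomial $\phi$ for $w$ of minimal degree $m_0$, and put $\pi=\init_w\phi$. Let $\kappa$ be the part of $\gr_w^0$ of value $0$. It is a field, and $[\kappa:k_H]\le m_0$, because linearly independent elements of $\kappa$ lift to linearly independent polynomials of degree $<m_0$. Let $\varepsilon\ge1$ be least such that $\varepsilon w(\phi)=w(u)$ for some $u$ of degree $<m_0$. Put $U=\init_wu$ and $y=\pi^\varepsilon/U$. By Proposition \ref{known}(b), the part of $\gr_w$ of value $0$ is the polynomial ring $\kappa[y]$.

A \textbf{lift} of a monic $g\in\kappa[y]$ of degree $j\ge1$ is a monic polynomial of degree $j\varepsilon m_0$ with initial form $U^jg(y)$. Lifts exist and are $w$-minimal. Conversely, a monic $w$-minimal $f$ is a lift if $\varepsilon m_0$ divides $\deg f$, and this divisibility holds whenever $\pi\nmid\init_wf$.

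Since $\init_wF$ is prime and $\deg F>m\ge m_0$, the polynomial $F$ is a lift of an irreducible $R\in\kappa[y]$. By (\ref{unstable}) and Proposition \ref{known}(d), the limit key polynomials are exactly the lifts of $R$, and the natural map from $\kappa[y]$ to the residue field of $\mu^H$ has kernel $(R)$. Let $\theta$ be the image of $y$, and let $v$ be the valuation induced by $\mu$ on $\kappa(\theta)$. Its value group is a cofinal subgroup of $H$. By construction,
\begin{equation}\label{value}
\init_wf=U^kg(y),\quad g(\theta)\ne0\quad\Longrightarrow\quad\mu(f)=k\mu(u)+v(g(\theta)).
\end{equation}
Finally, let $G$ be the minimal polynomial of $\theta$ over $\widehat\kappa$, and let $n=\deg G$.

\begin{prop}\label{second}
Suppose that $\QQ$ is of the second kind.
\begin{enumerate}
\item[(i)] Each $Q\in\QQ^+$ is a lift of a polynomial $\bar Q$ of degree $n$, and $\bar Q\to G$. In particular $n<\deg R$.
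\item[(ii)] If $n>1$, then $\QQ^+=\QQ$.
\item[(iii)] If $K$ is Henselian, then $R$ is a power of $G$. Whenever $R=G^d$, the field $\kappa$ has characteristic $p$ and $d$ is a power of $p$.
\end{enumerate}
\end{prop}
\begin{proof}
(i) Take $P<Q$ in $\QQ^+$. Both are $w$-minimal, by Proposition \ref{known}(a). If $m=m_0$, then $w(\phi)=w(P)=w(Q-P)$, so $\varepsilon=1$. Suppose that $m>m_0$ and $\pi\mid\init_wQ$. Then $w(Q-q\phi)>w(Q)$, where $q$ is the quotient of $Q$ by $\phi$. As $q$ and $\phi$ have degree $<m$, we get $\mu_P(Q)=\mu(q\phi)=\mu_Q(Q)$, which is false. So in all cases $m=n'\varepsilon m_0$ for an integer $n'<\deg R$, and the members of $\QQ^+$ are lifts.

By (\ref{value}), $v(\bar Q(\theta))=\gamma_Q-n'\mu(u)$, so $\bar Q(\theta)\to0$. Let $g$ be monic of degree $j$, with $1\le j<n'$, and let $f$ be a lift of $g$. Then $f\phi^{\varepsilon(n'-j)}$ is monic of degree $m$ and is a product of polynomials of degree $<m$. Its value therefore equals its $\mu_P$-value, which is at most $\gamma_P$. By (\ref{value}),
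\[
v(g(\theta))\le\gamma_P-j\mu(u)-\varepsilon(n'-j)\mu(\phi),
\]
and the right side is an element of $H$ independent of $g$. Lemma \ref{cauchy} gives $n'=n$ and $\bar Q\to G$.

(ii) If $Q\in\QQ\setminus\QQ^+$, then $(\mu_Q)^H<w$, and these valuations agree in degrees $<m$. By Proposition \ref{known}(d), every non-zero polynomial of degree $<m$ has a unit as its initial form for $w$. Hence $m_0=m$ and $n=1$.

(iii) The coefficients of $G$ lie in $\widehat\kappa$ and are algebraic over $\kappa$. If $K$ is Henselian, they are purely inseparable over $\kappa$. Some power of $G$ then lies in $\kappa[y]$, and $R$ divides it. If $R=G^d$, then $d>1$ by (i), so $R$ is inseparable and $\kappa$ has characteristic $p$. The multiplicities of $\theta$ in the irreducible polynomials $R$ and $G$ are powers of $p$, and $d$ is their quotient.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Put $P_1=x$, and suppose that the blocks before the $s$-th have been constructed. By (A1) and (\ref{change}), the truncations given by the new block $s-1$ and by $I_{s-1}$ are cofinal in each other. By (A2), the polynomials which can continue the key sequence have degree $m_s$. We choose $P_s$ among them.

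If block $s-1$ has a last term, use Lemma \ref{successor} with $H=0$. If it is of the first kind, use Proposition \ref{first}.

Suppose that it is of the second kind, and let $l$ be the least index with $(\mu_l)^H=w$. Then $Q_l$ is $w$-minimal. If $\deg\phi<\deg Q_l$, then $\mu_j(\phi)=\mu(\phi)$ for some $j<l$. Since $(\mu_j)^H<w$, Proposition \ref{known}(d) would make $\pi$ a unit. Hence $\deg Q_l=m_0$ and $\init_wQ_l$ is monic and linear in $\pi$. So $Q_l$ is a Vaqui\'e key polynomial of minimal degree for $w$. By (\ref{unstable}) and Lemma \ref{successor}, there is a $P_s$ of the form (C).

If $K$ is Henselian, take $\phi=Q_l$ and $Q\in\QQ^+$. By Proposition \ref{second},
\[
R=\bar Q^d+(G-\bar Q)^d=\bar Q^d+\sum_{j<n}\bar a_jy^{dj},\qquad\bar a_j\in\kappa.
\]
Choose $a_j$ of degree $<m_0$ with initial form $\bar a_jU^{d(n-j)}$, or $a_j=0$ if $\bar a_j=0$. Then $Q^d+\sum_{j<n}a_j\phi^{d\varepsilon j}$ is a lift of $R$ of the form (\ref{frob}).

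In every case, (\ref{change}) shows that appending the members of $I'_s$ of value $>\mu(P_s)$ again gives a key sequence. Completeness follows from (A3) and cofinality.
\end{proof}

We next decide when the step (C) can be avoided.

\begin{thm}\label{criterion}
The valuation $\mu$ has a complete HOS set if and only if every limit family of the second kind which has a limit key polynomial satisfies the following condition:
\begin{itemize}
\item[$(*)$] $R=G^d$ for some $d$, and the coefficient of $y^j$ in $G$ lies in $\kappa$ for all $j\ge n/d$.
\end{itemize}
Any choice of $\phi$ and $u$ may be used to test $(*)$.
\end{thm}
\begin{proof}
Suppose that a complete HOS set exists. By Lemma \ref{unavoidable} we may assume that $\QQ$ is one of its blocks and that $F$ is the next term, of the form (L). For large $S\in\QQ$, write the $S$-expansion $F=S^d+\sum_{j<d}f_jS^j$. By (L1), $\mu(f_j)\ge(d-j)\gamma_S$. Taking initial forms for $w$ and using (\ref{value}), we get
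\[
R=\bar S^d+\sum_{j<d}g_j\bar S^j,\qquad\deg g_j<n,\qquad v(g_j(\theta))\ge(d-j)\,v(\bar S(\theta)).
\]
As $S$ increases, $\bar S\to G$, and $g_j\to0$ by Lemma \ref{cauchy}(ii). Hence $R=G^d$.

If $n=1$, this proves $(*)$. If $n>1$, then $Q=Q_{i_0}$ lies in $\QQ^+$, so by (L2) every slope exceeds the whole coset $\gamma_Q+H$. The terms $c_kQ^{p^k}$ therefore do not contribute to $\init_wF$. It follows that $(G-\bar Q)^d=R-\bar Q^d$ has degree $<n$. So $\deg(G-\bar Q)<n/d$, which proves $(*)$.

Conversely, assume $(*)$. The monic $g\in\kappa[y]$ of degree $n$ with $\deg(G-g)<n/d$ come arbitrarily close to $G$. By (\ref{value}), the values of their lifts are cofinal in the last coset. Let $Q$ be such a lift, with value at least that of some member of $\QQ^+$. The polynomial $R-g^d=(G-g)^d$ has degree $<n$, so $U^{nd}(R-g^d)$ is the initial form of some $c$ of degree $<m$. Then $F_Q=Q^d+c$ is a lift of $R$, hence a limit key polynomial. Its instability gives $\mu(c)=d\gamma_Q$.

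Condition (L2) is empty for $F_Q$. To check (L1) at $S\in\QQ^+$, take a second such lift $Q'$ with $\gamma_{Q'}>\gamma_S$. The polynomials $F_Q$ and $F_{Q'}$ have the same initial form for $w$, so (\ref{change}) gives
\[
\mu_S(F_Q)=\mu_S(F_{Q'})=d\gamma_S.
\]
Now repeat the proof of Theorem \ref{general}. Into each block of the second kind which precedes a jump, insert such a $Q$ of large value, in place of the term of the same value if there is one. Then take $P_s=F_Q$.
\end{proof}

\begin{rek}\label{roleL1}
In the proof of necessity, (L1) served only to show that $R=G^d$. This is automatic if $K$ is Henselian. It also follows from (L2), by the same passage to the limit, if $i_0$ can be chosen arbitrarily large in the block.
\end{rek}

\begin{thm}\label{fields}
For a valued field $(K,\nu)$ the following are equivalent.
\begin{enumerate}
\item[(a)] For every bounded $\mu$ and every admitted family converging to $\mu$, the $P_s$ can be chosen so that the sequence in Theorem \ref{general}{\rm(1)} is a complete HOS set.
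\item[(b)] Every $\mu$ with values in $\Gamma$ has a complete HOS set.
\item[(c)] For every convex subgroup $0\ne H\ne\Gamma$, either $k_H$ is separably closed or $\widehat{k_H}/k_H$ is regular.
\end{enumerate}
With no restriction on $\mu$, each of {\rm(a)} and {\rm(b)} holds if and only if {\rm(c)} holds and, in addition, $K$ is separably closed or is algebraically closed in $\widehat K$.
\end{thm}

The proof uses the fact that all possible data $(\kappa,\theta)$ occur.

\begin{prop}\label{realize}
Let $H\ne0$ be a convex subgroup, and let $k_H\subset\kappa\subset\kappa(\theta)$ be finite extensions of valued fields. If $H=\Gamma$, assume that $\kappa=K$. Suppose that the minimal polynomials $R$ and $G$ of $\theta$ over $\kappa$ and $\widehat\kappa$ are different. Then some $\mu$ has a limit family of the second kind, with a limit key polynomial, whose associated data are $H,\kappa,\theta$. If $H\ne\Gamma$, one can take $\mu$ with values in $\Gamma$.
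\end{prop}
\begin{proof}
Let $v$ be the valuation of $\kappa(\theta)$. Suppose first that $H\ne\Gamma$, so that $\Delta=\nu^H(K^*)$ is non-zero.

Let $w$ be any extension of $\nu^H$ with values in $\Delta$ which has Vaqui\'e key polynomials. Define $\phi,u,y$ and the field $\kappa_w$ as in the notation above. Here $\varepsilon=1$, and we take $u\in K$. Every homogeneous element of $\gr_w$ is a unit times an element of $\kappa_w[y]$. So a lift $f$ of a monic irreducible $g\in\kappa_w[y]$ is a Vaqui\'e key polynomial. Put $w'=[w;f,\gamma]$ with $w(f)<\gamma\in\Delta$. By Proposition \ref{known}(b)--(d), $\gr^0_{w'}=\gr_w/(\init_wf)$, so $\kappa_{w'}=\kappa_w[y]/(g)$.

Start from the Gauss extension of $\nu^H$, and write $\kappa/k_H$ as a tower of simple extensions. Finitely many such steps give a $w$ with $\kappa_w=\kappa$. One more step, using a lift $F$ of $R$, gives a $w'$ whose residue field on $K(x)$ is a rational function field $\kappa(\theta)(y')$. Let $\mu$ be the composite of $w'$ with the Gauss extension of $v$. It extends $\nu$, and its value group is torsion over that of $\nu$. So we may take its values in $\Gamma$, and then $\mu^H=w'$.

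If $H=\Gamma$, let $w$ be trivial, and put $\phi=x$, $u=1$ and $F=R(x)$. Let $\mu$ be the composite of the $F$-adic valuation with $v$.

In both cases $\mu^H=w$ in degrees $<\deg F$, and (\ref{value}) holds. Put $n=\deg G$ and $m=n\deg\phi<\deg F$. We claim that a lift $Q$ of a monic $g\in\kappa[y]$ of degree $n$ is an abstract key polynomial if $g$ is close enough to $G$.

Let $a,b\ne0$ have degree $<m$. Multiplying by constants, we may assume that $w(a)=w(b)=0$. Write $ab=q\,(Q/u^n)+r$ with $\deg r<m$. Since $Q$ is $w$-minimal, $w(q),w(r)\ge0$. Reducing to $\kappa[y]$ gives the Euclidean division $\bar a\bar b=\bar qg+\bar r$, where $\bar a,\bar b,\bar q,\bar r$ have degree $<n$. For $g$ in a fixed bounded neighbourhood of $G$, we have $\|\bar q\|\ge\|\bar a\|+\|\bar b\|-C_1$ with a constant $C_1\in H$. By Lemma \ref{cauchy}(ii),
\[
\mu(q)\ge\mu(ab)-C_2,
\]
with $C_2\in H$ independent of $a,b,g$. This is also true if $\bar q=0$, for then $\mu(q)>H$. When $g$ is close to $G$, we have $\mu(Q/u^n)=v(g(\theta))>C_2$. Lemma \ref{star} proves the claim.

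Choose one such $Q$ for each value that occurs. These values are cofinal in $n\nu(u)+H$. Every monic $f$ of degree $m$ satisfies $\mu^H(f)=w(f)\le nw(u)$. So we obtain a limit family of the second kind with invariance group $H$. Each $Q$ is $w$-minimal, so $(\mu_Q)^H=w$. By (\ref{unstable}), $F$ is a limit key polynomial, and the associated data are the given ones.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fields}]
Clearly (a) implies (b).

Assume (c), and let $\mu$ be bounded. Consider a block of the second kind which has a limit key polynomial. By (\ref{unstable}) and boundedness, $H\ne\Gamma$. If $\widehat{k_H}/k_H$ were regular, we would have $[\widehat E:\widehat{k_H}]=[E:k_H]$ for $E=\kappa$ and for $E=\kappa(\theta)$. This would give $\deg G=\deg R$, contrary to Proposition \ref{second}(i). So $k_H$, and hence $\kappa$, is separably closed. Then $\theta\in\widehat\kappa$, $n=1$ and $R=(y-\theta)^d$. Thus $(*)$ holds, and every $Q\in\QQ^+$ can be used in the proof of Theorem \ref{criterion}, with no insertion. This proves (a).

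For arbitrary $\mu$ there is also the case $H=\Gamma$, in which $\kappa=K$. It cannot occur if $K$ is algebraically closed in $\widehat K$, since then $G=R$. If $K$ is separably closed, the preceding argument applies.

Now suppose that (c) fails for some $H$. Then $\widehat{k_H}\otimes_{k_H}E$ is not a field for some finite extension $E$. For any extension of the valuation to $E$, we get $[\widehat E:\widehat{k_H}]<[E:k_H]$. Write $E/k_H$ as a tower of simple extensions. At some stage $\kappa$, the minimal polynomial of the next generator becomes reducible over $\widehat\kappa$. So $\kappa$ is not algebraically closed in $\widehat\kappa$.

The field $\kappa$ is not separably closed. Otherwise the absolute Galois group of $k_H$ would be finite and non-trivial. By the Artin--Schreier theorem the characteristic would be zero, and $\kappa$ would be algebraically closed. If instead the additional condition on $K$ fails, we have the same two properties with $H=\Gamma$ and $\kappa=K$.

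By Proposition \ref{realize} and Theorem \ref{criterion}, it remains to find an algebraic $\theta$ with $G\ne R$ for which $(*)$ fails. There are two cases.

\textbf{Case 1.} Some $\theta\in\widehat\kappa\setminus\kappa$ is separable algebraic over $\kappa$. Then $G=y-\theta$, and $R$ is not a power of $G$.

\textbf{Case 2.} The field $\kappa$ is separably closed in $\widehat\kappa$. Then it has characteristic $p$, and there is an $\alpha\in\widehat\kappa\setminus\kappa$ with $\alpha^p\in\kappa$. Take a separable extension of $\kappa$ of degree $n\ge2$. As $\kappa$ is infinite, this extension has a generator $\eta$ with non-zero trace. The minimal polynomial $M$ of $\eta$ stays irreducible over $\widehat\kappa$, because the coefficients of a monic factor would be separable over $\kappa$. Extend the valuation to $\widehat\kappa(\eta)$ and put $\theta=\alpha\eta$. Then $G=\alpha^nM(y/\alpha)$, and its coefficient of $y^{n-1}$ is $-\alpha\operatorname{Tr}\eta\notin\kappa$. Hence $G\ne R$. Since $n-1\ge n/d$ for all $d\ge2$, condition $(*)$ fails.
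\end{proof}

\begin{rek}
For Henselian $K$, condition (c) says that each $k_H$ with $0\ne H\ne\Gamma$ is separably closed or has a separable completion. All the conditions of Theorem \ref{fields} hold for perfect Henselian fields of positive characteristic, of any rank. They also hold for iterated Laurent series fields with their natural valuation. Condition (c) fails for the lexicographic monomial valuation of $k(s,t)$, for every field $k$.
\end{rek}

\section{Examples.}\label{examples}

The first example does not depend on conditions (L1) and (L2), or on the conventions of Remark \ref{conventions}. It is built on F.~K.~Schmidt's discretely valued field with inseparable completion.

\begin{exam}
Let $p\ge5$, and let $\alpha\in t\mathbb F_p[[t]]$ be transcendental over $\mathbb F_p(t)$. Put $z=\alpha^p$. Let $\kappa$ be $\mathbb F_p(t,z)$ or its Henselization in $\mathbb F_p((t))$. In both cases $\widehat\kappa=\mathbb F_p((t))$ and $\alpha\notin\kappa$. Let $K$ be $\kappa(s)$ or $\kappa((s))$, and let $\nu$ be the composite of the $s$-adic and $t$-adic valuations. Its value group is $\mathbb Z^2$. Put
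\[
G=y^2-\alpha y-t,\qquad R=G^p=y^{2p}-zy^p-t^p.
\]
The polynomial $G$ is Eisenstein over $\widehat\kappa$. Since $G^j\notin\kappa[y]$ for $0<j<p$, the polynomial $R$ is irreducible over $\kappa$. Proposition \ref{realize}, with $w$ the Gauss extension of the $s$-adic valuation, gives a $\mu$ of rank two and a limit family of degree $2$ with limit key polynomial
\[
F=x^{2p}-zx^p-t^p.
\]

Let $Q$ be any abstract key polynomial of degree $2$. It belongs to a limit family of degree $2$. By Proposition \ref{second}(i),(ii), it reduces modulo $s$ to some $g=y^2-ay-b\in\kappa[y]$. Every limit key polynomial reduces to $R$, and its $Q$-expansion reduces to the $g$-expansion of
\[
R=g^p-(\alpha-a)^py^p-(t-b)^p.
\]
As $a\ne\alpha$, the coefficient of $g^{(p-1)/2}$ in this expansion is non-zero, and $1<(p-1)/2<p$. Therefore \emph{no limit key polynomial of this family is weakly affine in any abstract key polynomial of degree $2$}.

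For $\kappa$ Henselian and $K=\kappa((s))$, the field $K$ is Henselian and complete. For $K=\mathbb F_p(s,t,z)$, the valuations $\nu$ and $\mu$ are centered at the origins of $\mathbb F_p[s,t,z]$ and $\mathbb F_p[s,t,z,x]$. With $Q=x^2-t$, formula (\ref{frob}) reads $F=Q^p-zx^p$.
\end{exam}

The second example shows that Proposition \ref{first} cannot be sharpened by omitting terms or by requiring equal slopes.

\begin{exam}\label{additive}
Let $k_0$ be a field of characteristic $p>0$. Let $A=T^d+\sum_{k<e}c_kT^{p^k}\in k_0[T]$ be any monic additive polynomial of degree $d=p^e>1$. Choose real numbers $\gamma_0<\gamma_1<\cdots$ tending to $0$, and $\beta>0$, all linearly independent over $\mathbb Q$. For indeterminates $b,a_0,a_1,\dots$, put
\[
K=k_0(b,a_0,a_1,\dots),\qquad Q_r=x-a_0-\dots-a_{r-1},\qquad F=A(x)-b.
\]
Let $K_r=k_0(b,a_0,\dots,a_{r-1})$. On $K_r(x)=k_0(a_0,\dots,a_{r-1},Q_r,F)$, take the monomial valuation which gives these generators the values $\gamma_0,\dots,\gamma_{r-1},\gamma_r,\beta$. Since $Q_r=Q_{r+1}+a_r$, these valuations are compatible. They define $\mu$ on $K(x)$, with residue field $k_0$. Let $\nu$ be its restriction to $K$.

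The element $b_r=A(Q_r)-F$ has value $d\gamma_r$, and $K_r=k_0(a_0,\dots,a_{r-1},b_r)$. So $\gamma_r$ has order $d$ modulo $\nu(K_r^*)$. Hence the non-zero terms of the $Q_r$-expansion of a polynomial of degree $<d$ in $K_r[x]$ have distinct values. It follows that $\{Q_r\}$ is a limit family of the first kind, and that all polynomials of degree $<d$ are stable. As $\mu_{Q_r}(F)=d\gamma_r<\beta$, the polynomial $F$ is a limit key polynomial.

Any weakly affine limit key polynomial has the form $F'=x^d+\sum c'_kx^{p^k}+c'$. The difference $F'-F$ is stable. Its value is $\ge0$, since otherwise $F'$ would be stable. Thus $\nu(c'_k-c_k)+p^k\gamma_r\ge0$ for large $r$, and $c'_k$ has residue $c_k$. So $A$ is an invariant of the family.

Finally, compose $\mu$ with a non-trivial valuation $v_0$ of $k_0$. By Lemma \ref{estimates}(ii) the stable polynomials do not change. For $c_k\ne0$, the corresponding slope of every weakly affine limit key polynomial is now $v_0(c_k)/(d-p^k)$. When $e\ge2$, the $c_k$ can be chosen to make these slopes distinct.
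\end{exam}

\end{document}
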